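# Metric lifts of generalised Newton–Cartan connections: a two-time perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galilean and Carrollian connections with arbitrary torsion are known to descend from an ambient geometry, due to Bekaert and Morand, which carries no nondegenerate metric. We show that every such ambient geometry is a null quotient of a null hypersurface in a manifold of signature $(d+2,2)$ with a metric connection. Locally, this connection can be taken to be Levi-Civita exactly when the torsion vanishes and the force field is closed. Neither the dimension nor the number of times can be lowered in general. Any Galilean manifold and any Carrollian manifold that agree on an absolute space are thus carried by a single two-time metric. Some such pairs are carried by no Lorentzian metric, whatever the dimension and the torsion. These results rest on a theorem for degenerate metrics of arbitrary corank, which gives all the signatures of a metric lift and a necessary and sufficient curvature condition for a local Levi-Civita lift.

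## 1 Introduction

A nonrelativistic spacetime measures lengths only along some of its directions, while an ultrarelativistic one assigns zero length to some of them. A *Galilean* manifold, of dimension $d+1$, has a nowhere-vanishing 1-form $\bar\psi$ and a positive-definite metric $\bar\gamma$ on $\operatorname{Ker}\bar\psi$. A *Carrollian* manifold has a positive semi-definite metric $\tilde\gamma$ whose radical is spanned by a nowhere-vanishing vector field $\xi$. In both cases a compatible connection is a further piece of data. The ambient approach seeks to derive all these data from a metric in higher dimension.

**Lorentzian and Leibnizian ambient spaces.** A Lorentzian manifold with a parallel null vector field has a Galilean quotient [3, 4] and is foliated by Carrollian hypersurfaces [5]. The connections obtained in this way are special. They are torsionfree, the Galilean one has a closed force field [6], and the Carrollian one is invariant along $\xi$.

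Bekaert and Morand [1] removed these restrictions by giving up the metric. Their *ambient Leibnizian structure*, in dimension $d+2$, consists of a nowhere-vanishing vector field $\xi$, a nowhere-vanishing 1-form $\psi$ with $\psi(\xi)=0$, and a positive semi-definite form $\gamma$ on $\operatorname{Ker}\psi$ with radical spanned by $\xi$. They classified the connections preserving $(\xi,\psi,\gamma)$, called *ambient Galilean*. They showed that every Galilean connection is the projection of one of them, and every Carrollian connection the restriction of one of them. They also announced that Lorentzian manifolds with torsion suffice for each of these two tasks.

On the Galilean side, the extended coframes of [7, 8] give such a torsional description. Morand [9] enlarged the torsionfree Carrollian class to the pseudo-invariant connections, and showed that waves foliated by Carrollian manifolds yield no others. Figueroa-O'Farrill [10] related Lorentzian, Galilean and Carrollian structures through their intrinsic torsion. The intrinsic theory has been extended to non-metricity [11] and to the higher coranks of string and $p$-brane geometry [12, 13].

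**Riemann extensions and null hypersurfaces.** Patterson and Walker [14] showed that any torsionfree connection is the projection of a Levi-Civita connection on the cotangent bundle. Afifi [15] characterised these *Riemann extensions*. Derdzinski and Masood [16] extended his result to metrics whose Levi-Civita connection projects along a null parallel distribution of any rank. The realisation of abstract data on a single null hypersurface is treated by Mars and Sánchez-Pérez [17].

Here we start from an arbitrary connection preserving a degenerate metric, and determine which pseudo-Riemannian manifolds produce it by a restriction followed by a quotient. Our main tool is the Riemann extension. When only a quotient is needed, our Levi-Civita lifts belong to the class studied in [16], and we claim no novelty for their form. Nor do we claim it for the Galilean and Carrollian cases taken separately. To our knowledge, the general criterion, the sharp signature bound, and their consequences for the geometry of [1] are new.

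### 1.1 Outline of the paper

Section 2 defines a *partial metric*. This is a symmetric form $\gamma$ on a distribution $D$ of codimension $s$, with $d_+$ positive directions, $d_-$ negative directions and a radical of rank $r$. A *lift* is a pseudo-Riemannian manifold with a metric connection from which $(D,\gamma)$ and a given connection arise by restriction and quotient.

Section 3 proves the main result.

**Theorem 1.1.** *Let $\nabla$ be a connection, with any torsion, preserving a partial metric $(D,\gamma)$.*

1. *A lift of signature $(m_+,m_-)$ exists if and only if $m_\pm\ge d_\pm+r+s$.*
2. *A Levi-Civita lift of signature $(m_+,m_-)$ exists near every point if and only if these inequalities hold, $\nabla$ is torsionfree, and every tidal operator $R(\cdot,X)X$ preserves $D$ and is symmetric for $\gamma$.*

Section 4 applies this to ambient Galilean manifolds, for which $r=s=1$. The two tensors that classify torsionfree connections in [1] become part of one explicit two-time metric. We then show that the second time is needed, both for the ambient connection and for carrying a Galilean and a Carrollian manifold together.

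Appendix A constructs Ricci-flat lifts, and global lifts for force fields that are closed but not exact.

### 1.2 Notations

Manifolds are smooth and connected, and $d\ge1$. Signature $(m_+,m_-)$ means $m_+$ positive and $m_-$ negative directions. We write $\alpha\vee\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, and $\operatorname{Ann}D\subset T^*M$ for the annihilator of $D$. Our conventions are $(d\alpha)_{\mu\nu}=\partial_\mu\alpha_\nu-\partial_\nu\alpha_\mu$ and
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad J_XY=R(Y,X)X,\qquad \operatorname{Ric}(X,X)=\operatorname{tr}J_X .$$
The letters $U,V$ always denote vectors in $D$. Pullbacks of tensors and connections keep their names.

## 2 Degenerate spacetimes as reductions

### 2.1 Partial metrics

**Definition 2.1 (Partial metric).** A partial metric of type $(d_+,d_-;r,s)$ on $M$ is a subbundle $D\subset TM$ of codimension $s$, together with a symmetric bilinear form $\gamma$ on $D$. The radical $K$ of $\gamma$ has rank $r$, and $\gamma$ has signature $(d_+,d_-)$ on $D/K$. A connection is *compatible* if it preserves $D$ and $\gamma$.

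The usual structures have the following coranks.

| Structure | $r$ | $s$ |
|---|---|---|
| pseudo-Riemannian | $0$ | $0$ |
| Galilean | $0$ | $1$ |
| Carrollian | $1$ | $0$ |
| ambient Leibnizian | $1$ | $1$ |
| $p$-brane Galilean | $0$ | $p+1$ |
| $p$-brane Carrollian | $p+1$ | $0$ |
| no metric ($D=0$) | $0$ | $\dim M$ |

### 2.2 Reductions and lifts

A *metric manifold* $(\hat M,G,\hat\nabla)$ is a pseudo-Riemannian manifold with a connection, of any torsion, such that $\hat\nabla G=0$.

**Definition 2.2 (Reduction).** A manifold with connection $(M,\nabla)$ is a reduction of a metric manifold $\hat M$ if there are:

- a submanifold $H\subset\hat M$ which is *autoparallel*, meaning that $\hat\nabla$ restricts to a connection on $H$;
- a surjective submersion $\rho:H\to M$ with connected fibres which is *affine*, meaning that $\rho_*:TH\to\rho^*TM$ intertwines the connections.

No rigging or horizontal distribution is chosen. Taking orthogonals in $T\hat M|_H$, we set
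$$P=\operatorname{Ker}\rho_*,\qquad W=TH\cap P^\perp,\qquad P_0=P\cap P^\perp .$$

**Proposition 2.3.** *Every reduction induces a partial metric compatible with $\nabla$, given by $D=\rho_*W$ and $\rho^*\gamma=G|_W$. If $G$ has signature $(m_+,m_-)$, then*
$$m_\pm\ge d_\pm+r+s. \tag{2.1}$$
*If both are equalities, then $P$ is totally null.*

*Proof.* The manifold $H$ is connected. Parallel transport along it preserves $G$, $TH$ and $P$, hence also $W$ and $P_0$. The kernel of $\rho_*|_W$ is $P_0$, which is orthogonal to $W$. So $G$ induces a form on $\rho_*W_y$ for each $y\in H$.

The map $\rho_*$ commutes with parallel transport, and a curve in a fibre projects to a constant curve. Since the fibres are connected, $\rho_*W_y$ and its form depend only on $\rho(y)$. Local sections of $\rho$ show that they are smooth and parallel.

We have $TH\cap P_0^\perp=TH\cap(P+P^\perp)=P+W=\rho_*^{-1}D$. This subspace has codimension $s$ in $TH$, so $\dim P_0\ge s$. The radical of $W$ has dimension $r+\dim P_0\ge r+s$. Hence $W$ contains a positive semi-definite subspace of dimension $d_++r+s$ and a negative semi-definite one of dimension $d_-+r+s$. This gives (2.1).

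Finally, a complement $P_1$ of $P_0$ in $P$ is nondegenerate, and $W\subset P_1^\perp$. The signature of $P_1^\perp$ therefore obeys (2.1) as well, so equality forces $P_1=0$. ∎

**Definition 2.4 (Lift).** A lift of $(M,\nabla,D,\gamma)$ is a metric manifold with a reduction onto $(M,\nabla)$ that induces $(D,\gamma)$. It is *Levi-Civita* if $\hat\nabla$ is torsionfree, and *minimal* if both inequalities (2.1) are equalities.

**Example 2.5 (Flat two-time spacetime).** Take $G=\delta_{ij}dx^i\vee dx^j+2\,dt\vee dv+2\,du\vee dw$ and $H=\{w=0\}$. The quotient of $H$ by $\partial_v$ is the flat ambient Leibnizian structure, with $\xi=\partial_u$ and $\psi=dt$. The linear isometries fixing $\partial_u$ and $\partial_v$ are
$$\begin{aligned}
\partial_t&\mapsto\partial_t+\mathbf b+c\,\partial_u-\tfrac12|\mathbf b|^2\partial_v,\\
\mathbf e&\mapsto \mathbf{Re}-(\mathbf f\cdot \mathbf{Re})\,\partial_u-(\mathbf b\cdot \mathbf{Re})\,\partial_v\qquad(\mathbf e\in\mathbb R^d),\\
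\partial_w&\mapsto\partial_w+\mathbf f-\tfrac12|\mathbf f|^2\partial_u-(c+\mathbf b\cdot\mathbf f)\,\partial_v,
\end{aligned}$$
with $\mathbf R\in O(d)$, $\mathbf b,\mathbf f\in\mathbb R^d$ and $c\in\mathbb R$. Modulo $\partial_v$, the first two lines are the action of the inhomogeneous Carroll group on Leibnizian bases found in [1]. That structure group is thus the stabiliser of two orthogonal null vectors in $O(d+2,2)$. This subgroup is familiar from the embedding of the Schrödinger group in the conformal group [18].

## 3 Metric lifts of compatible connections

Fix a partial metric and a compatible connection $\nabla$. Choose a symmetric tensor $g$ on $M$ with $g|_D=\gamma$, and a complement $S$ of $K$ in $D$. Consider the bundles
$$\mathbb T_0=TM\oplus\operatorname{Ann}D\ \subset\ \mathbb T_1=TM\oplus\operatorname{Ann}S\ \subset\ \mathbb T=TM\oplus T^*M .$$
We equip $\mathbb T$ with the nondegenerate form
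$$\langle(X,\alpha),(Y,\beta)\rangle=g(X,Y)+\alpha(Y)+\beta(X). \tag{3.1}$$

**Lemma 3.1.**

1. *$\mathbb T_1$ is nondegenerate, of signature $(d_++r+s,\ d_-+r+s)$.*
2. *The orthogonal of $0\oplus\operatorname{Ann}D$ in $\mathbb T_0$ is $D\oplus\operatorname{Ann}D$, on which (3.1) reduces to $\gamma$.*
3. *The radical of $\mathbb T_0$ is $\{(k,-g(k,\cdot)):k\in K\}$.*
4. *For a $T^*M$-valued bilinear form $C$, the connection*
$$\hat\nabla_X(Y,\beta)=\big(\nabla_XY,\ \nabla_X\beta+C(X,Y)\big) \tag{3.2}$$
*preserves (3.1) if and only if*
$$C(X,Y)(Z)+C(X,Z)(Y)=(\nabla_Xg)(Y,Z). \tag{3.3}$$

*Proof.* The subbundle $0\oplus\operatorname{Ann}S$ is totally null of rank $r+s$. Its orthogonal in $\mathbb T_1$ is $S\oplus\operatorname{Ann}S$, on which the form is $\gamma|_S$. Since $\gamma|_S$ is nondegenerate, a vector in the radical of $\mathbb T_1$ has the form $(0,\beta)$. Pairing with $TM$ gives $\beta=0$, and item 1 follows. The other items are read off from (3.1). ∎

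### 3.1 Torsionfree connections

**Definition 3.2 (Newtonian connection).** A compatible connection is Newtonian if it is torsionfree and, for all $X\in TM$,
$$J_XD\subset D,\qquad \gamma(J_XU,V)=\gamma(U,J_XV). \tag{3.4}$$

For Galilean manifolds this is the usual notion, by Lemma 4.1 below. The Bianchi identity gives $R(U,X)Y-R(U,Y)X=R(Y,X)U\in D$. Polarising the first condition in (3.4) therefore yields
$$R(U,X)Y\in D\qquad\text{for all }X,Y\in TM. \tag{3.5}$$

The first condition is automatic when $TM/D$ has a parallel nondegenerate metric $\tau$, such as $\psi\otimes\psi$ or the longitudinal metric of a $p$-brane geometry. Indeed, $\tau(R(\cdot,\cdot)\cdot,\cdot)$ then has all the symmetries of a Riemann tensor, so $\tau(R(U,X)X,Y)=\tau(R(X,Y)U,X)=0$.

**Proposition 3.3.** *A connection with a Levi-Civita lift, in any dimension and signature, is Newtonian.*

*Proof.* Since $\rho$ is affine, the torsion and curvature of $H$ project onto those of $M$. So $\nabla$ is torsionfree. Let $\hat X\in TH$ project onto $X$. The operator $\hat J_{\hat X}$ preserves $TH$ and covers $J_X$, hence preserves $P$. It is symmetric for $G$, so it also preserves $W$. Projecting its restriction to $W$ gives (3.4). ∎

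For the converse we need a good choice of $g$. Put
$$E(X,Y;Z)=\tfrac12\big[(\nabla_Xg)(Y,Z)+(\nabla_Yg)(X,Z)-(\nabla_Zg)(X,Y)\big].$$

**Definition 3.4 (Lagrangian metric).** For a torsionfree compatible connection, an extension $g$ of $\gamma$ is Lagrangian if $E(X,Y;U)=0$ for all $X,Y\in TM$ and $U\in D$.

This extends the Galilean notion of [19, 2]. The tensor $g$ may be degenerate.

**Proposition 3.5.** *A torsionfree compatible connection with $J_XD\subset D$ for all $X$ is Newtonian if and only if it has a Lagrangian metric near every point.*

*Proof.* Let $g$ be any extension of $\gamma$. By compatibility, $(\nabla_Xg)(U,V)=0$ and $(\nabla^2_{X,Y}g)(U,V)=0$. The Ricci identity then gives
$$\begin{aligned}
&(\nabla_VE)(X,X;U)-(\nabla_UE)(X,X;V)-2(\nabla_XE)(V,X;U)\\
&\qquad=(R(V,X)g)(X,U)-(R(U,X)g)(X,V)-\tfrac12(R(V,U)g)(X,X)\\
&\qquad=\gamma(J_XU,V)-\gamma(J_XV,U)+g\big(X,\,R(X,V)U+R(U,X)V+R(V,U)X\big).
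\end{aligned}$$
The last term vanishes by the Bianchi identity. If $g$ is Lagrangian, the left-hand side vanishes because $D$ is parallel. Hence $\nabla$ is Newtonian.

Conversely, let $\nabla$ be Newtonian. Polarising in $X$, we find that every extension $g$ satisfies
$$(\nabla_VE)(X,Y;U)-(\nabla_UE)(X,Y;V)=(\nabla_XE)(V,Y;U)+(\nabla_YE)(V,X;U). \tag{3.6}$$
The distribution $D$ is parallel for a torsionfree connection, hence integrable. Take coordinates $(t^\alpha,x^i)$ on a cube, with $D$ spanned by the $\partial_i$, and let $d_D$ be the exterior derivative in the $x^i$. We will use that $\nabla_i\partial_\alpha=\nabla_\alpha\partial_i\in D$, that $E$ vanishes when its three arguments lie in $D$, and that
$$E_{\mu\nu;i}=\tfrac12(\partial_\mu g_{\nu i}+\partial_\nu g_{\mu i}-\partial_ig_{\mu\nu})-\Gamma^\lambda_{\mu\nu}g_{\lambda i}. \tag{3.7}$$

*Step 1.* The expression $f_\alpha(V,U)=E(V,\partial_\alpha;U)$ is antisymmetric in $V,U$. With $X=V'\in D$ and $Y=\partial_\alpha$, equation (3.6) reads
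$$(\nabla_Vf_\alpha)(V',U)+(\nabla_{V'}f_\alpha)(U,V)+(\nabla_Uf_\alpha)(V,V')=0,$$
that is, $d_Df_\alpha=0$. The Poincaré lemma with parameters gives $a_\alpha=a_{\alpha i}dx^i$ with $f_\alpha=-\frac12d_Da_\alpha$. By (3.7), adding $2a_\alpha\vee dt^\alpha$ to $g$ adds $\frac12d_Da_\alpha$ to $f_\alpha$. We may thus assume that $E(V,Y;U)=0$ for all $Y$.

*Step 2.* The right-hand side of (3.6) now vanishes. Taking $X=\partial_\alpha$ and $Y=\partial_\beta$ shows that the 1-forms $e_{\alpha\beta}=E(\partial_\alpha,\partial_\beta;\cdot)|_D$ are $d_D$-closed. Write $e_{\alpha\beta}=\frac12d_Db_{\alpha\beta}$ with $b$ symmetric. By (3.7), adding $b_{\alpha\beta}dt^\alpha\otimes dt^\beta$ to $g$ cancels $e_{\alpha\beta}$ and leaves $f_\alpha=0$. The resulting $g$ is Lagrangian. ∎

**Theorem 3.6 (Levi-Civita lift).** *A Newtonian connection with a Lagrangian metric $g$ on $M$ has a minimal Levi-Civita lift. One may take $H=\operatorname{Ann}D$, and for $\hat M$ a neighbourhood of $H$ in $\operatorname{Ann}S$. Conversely, if $\rho$ has a section $\sigma$ in a minimal Levi-Civita lift, then $\sigma^*G$ is a Lagrangian metric.*

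*Proof.* Let $\varrho:T^*M\to M$ be the projection and $\lambda$ the tautological section of $\varrho^*T^*M$. The map $\hat X\mapsto(\varrho_*\hat X,\nabla_{\hat X}\lambda)$ identifies $T(T^*M)$ with $\varrho^*\mathbb T$. The form (3.1) then becomes a metric on $T^*M$, which is a Riemann extension [14, 15]:
$$G(\hat X,\hat X)=g(X,X)+2(\nabla_{\hat X}\lambda)(X),\qquad X=\varrho_*\hat X. \tag{3.8}$$

We claim that its Levi-Civita connection is $\hat\nabla_{\hat X}(Y,\beta)=(\nabla_{\hat X}Y,\nabla_{\hat X}\beta+C(X,Y))$, where
$$C(X,Y)(Z)=E(X,Y;Z)+\lambda\big(R(Z,Y)X\big). \tag{3.9}$$
Condition (3.3) holds because the curvature term is antisymmetric in $Y,Z$. The $TM$ component of the torsion is the torsion of $\nabla$, which vanishes. The $T^*M$ component is $R(X,Y)\lambda+C(X,Y)-C(Y,X)$. Its value on $Z$ is
$$\lambda\big(-R(X,Y)Z+R(Z,Y)X-R(Z,X)Y\big),$$
which is zero by the Bianchi identity. This proves the claim, and shows that $\varrho$ is affine.

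Since $\operatorname{Ann}D$ is parallel, the tangent bundle of $H=\operatorname{Ann}D$ is the pullback of $\mathbb T_0$. For $\lambda\in H$ and $Z\in D$, the first term of (3.9) vanishes by Definition 3.4 and the second by (3.5). So $C$ takes values in $\operatorname{Ann}D$ along $H$, and $H$ is autoparallel. By Lemma 3.1(2), the reduction $\rho=\varrho|_H$ induces $(D,\gamma)$. Thus $T^*M$ is a Levi-Civita lift.

To make it minimal, consider the submanifold $\operatorname{Ann}S\supset H$. Its tangent space at a point of $H$ is $\mathbb T_1$. By Lemma 3.1(1), $G$ restricts to a metric of minimal signature on a neighbourhood $\hat M$ of $H$ in $\operatorname{Ann}S$. The Levi-Civita connection of $\hat M$ is the tangential projection of $\hat\nabla$, and this projection fixes vectors tangent to $H$. So $H$ is autoparallel in $\hat M$, with the same connection and the same induced metric.

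For the converse, $P$ is totally null by Proposition 2.3. Hence $W=\rho_*^{-1}D$, and $g=\sigma^*G$ extends $\gamma$. The tensor $B(X,Y)=\hat\nabla_X\sigma_*Y-\sigma_*\nabla_XY$ is symmetric and takes values in $P$. Differentiating $g$ gives $E(X,Y;Z)=G(B(X,Y),\sigma_*Z)$, which vanishes for $Z\in D$. ∎

**Example 3.7 ($p$-branes).** If $r=0$, then $\hat M=H$ and the reduction is a pure null quotient. A torsionfree $p$-brane Galilean manifold with $d$ transverse directions therefore has local lifts of Eisenhart–Duval type exactly when its tidal operators are $\gamma$-symmetric. The minimal signature is $(d+p+1,p+1)$. In particular, string Newton–Cartan geometry needs two times.

### 3.2 Torsional connections

Once torsion is allowed, the signature is the only obstruction.

**Theorem 3.8 (Torsional lift).** *Every compatible connection has a minimal lift, defined on the whole of $\hat M=\operatorname{Ann}S$, with $H=\operatorname{Ann}D$. Parallel sections $\psi$ of $\operatorname{Ann}D$ and $\xi$ of $K$ give null, mutually orthogonal vector fields $\hat\psi$ and $\hat\xi$ which are parallel on all of $\hat M$. Along $H$ they satisfy*
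$$\rho_*\hat\psi=0,\qquad G(\hat\psi,\cdot)|_{TH}=\rho^*\psi,\qquad\rho_*\hat\xi=\xi,\qquad G(\hat\xi,\cdot)|_{TH}=0 .$$

*Proof.* Let $g$ be any extension of $\gamma$, and $\Pi$ a projector of $TM$ with kernel $D$. Set
$$C(X,Y)(Z)=(\nabla_Xg)\big(Y-\tfrac12\Pi Y,\ \Pi Z\big).$$
This takes values in $\operatorname{Ann}D$. It satisfies (3.3) because $\nabla_Xg$ vanishes on $D\times D$. So (3.2) is a metric connection on $\mathbb T$ preserving $\mathbb T_0$. Its orthogonal projection is a metric connection on $\mathbb T_1$ with the same restriction to $\mathbb T_0$.

Extend the connection of $\operatorname{Ann}D$ to a linear connection $\nabla'$ on $\operatorname{Ann}S$. The map $\hat X\mapsto(\varrho_*\hat X,\nabla'_{\hat X}\lambda)$ identifies $T\hat M$ with $\varrho^*\mathbb T_1$. Pull back the metric and the connection of $\mathbb T_1$. Under this identification $TH$ is the pullback of $\mathbb T_0$, so $H$ is autoparallel. By (3.2), $\rho=\varrho|_H$ is affine. By Lemma 3.1, this is a minimal lift.

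Finally, put $\hat\psi=(0,\psi)$ and $\hat\xi=(\xi,-g(\xi,\cdot))$. The first is parallel by (3.2). The second lies in the radical of $\mathbb T_0$, which is parallel and projects injectively into $TM$. As $\nabla\xi=0$, it is parallel too. The remaining relations follow from (3.1). ∎

For Galilean and Carrollian manifolds, this lift is Lorentzian with a parallel null vector field. One recovers the statement announced in [1]. In the Galilean case, $\mathbb T_1$ corresponds to the extended representation used in [7, 8].

*Proof of Theorem 1.1.* Necessity follows from Propositions 2.3 and 3.3. In minimal signature, item 1 follows from Theorem 3.8, and item 2 from Proposition 3.5 and Theorem 3.6. For a larger signature, multiply $\hat M$ by a flat space and use $H\times\{0\}$. ∎

## 4 Ambient Galilean manifolds

### 4.1 The two-time lift

Let $(M,\xi,\psi,\gamma,\nabla)$ be an ambient Galilean manifold. Choose a vector field $N$ with $\psi(N)=1$ and a 1-form $A$ with $A(\xi)=1$. Let $\gamma^N$ be the extension of $\gamma$ with $\gamma^N(N,\cdot)=0$, and define
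$$F(X,Y)=\gamma^N(\nabla_XN,Y)-\gamma^N(\nabla_YN,X),\qquad \Sigma_{\mu\nu}=-\nabla_{(\mu}A_{\nu)} .$$
For a $\xi$-invariant pair with $A(N)=0$, these are the two tensors that classify torsionfree connections in [1]. The 2-form $F$ is the force field. The following lemma does not use $\xi$, and its Galilean version is classical [6, 2].

**Lemma 4.1.** *Let $\nabla$ be torsionfree. Its Lagrangian metrics are the tensors $g=\gamma^N+2\,\psi\vee a$ with $da=F$. Hence $\nabla$ is Newtonian if and only if $dF=0$.*

*Proof.* Every extension of $\gamma$ has this form for some 1-form $a$. Put $m(X,Y)=(\nabla_Xa)(Y)-\gamma^N(\nabla_XN,Y)$. Then $(\nabla_Xg)(Y,Z)=\psi(Y)m(X,Z)+\psi(Z)m(X,Y)$, so
$$E(X,X;U)=\psi(X)\,(da-F)(X,U).$$
This vanishes identically if and only if the kernel of $da-F$ contains the hyperplane $\operatorname{Ker}\psi$, which means $da=F$. The last claim follows from Proposition 3.5, since $\psi\otimes\psi$ is a parallel metric on $TM/\operatorname{Ker}\psi$. ∎

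**Theorem 4.2 (Two-time lift).**

1. *Every ambient Galilean manifold has a lift of signature $(d+2,2)$ with two parallel, orthogonal null vector fields $\hat\xi,\hat\psi$. It is the quotient by $\hat\psi$ of a null hypersurface with normal $\hat\xi$.*
2. *It has local Levi-Civita lifts, in some signature, if and only if $\nabla$ is torsionfree and $dF=0$.*
3. *If $\nabla$ is torsionfree and $F=da$, a Levi-Civita lift of signature $(d+2,2)$ is given by*
$$G=\gamma^N+2\,\psi\vee(dv+a)+2\,A\vee dw-2w\,\Sigma \tag{4.1}$$
*on a neighbourhood of $H=\{w=0\}$ in $M\times\mathbb R^2$.*

*Proof.* Item 1 is Theorem 3.8 for the type $(d,0;1,1)$. Item 2 follows from Theorem 1.1 and Lemma 4.1. For item 3, apply Theorem 3.6 with $S=\operatorname{Ker}\psi\cap\operatorname{Ker}A$, and insert $\lambda=v\,\psi+w\,A$ into (3.8). ∎

By Proposition 2.3, no lift has a smaller signature. One might hope to do better by asking a reduction to reproduce only the connection, and not $\gamma$. In general this does not help.

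At a point, take a basis $(\xi,N,e_i)$ with the $e_i\in\operatorname{Ker}\psi$ orthonormal, and let $\theta^i$ be the elements of the dual basis that correspond to the $e_i$. The endomorphisms
$$\mathsf B_i=e_i\otimes\psi,\qquad\mathsf C_i=\xi\otimes\theta^i,\qquad\mathsf Z=\xi\otimes\psi$$
satisfy $[\mathsf C_i,\mathsf B_j]=\delta_{ij}\mathsf Z$ and span the Heisenberg ideal of the Carroll algebra.

**Proposition 4.3.** *Suppose that the holonomy algebra of $\nabla$ contains this ideal. Then every metric manifold that reduces to $(M,\nabla)$ has dimension at least $d+4$ and $m_\pm\ge2$. In particular, it is not Lorentzian.*

*Proof.* Let $(D',\gamma')$ be the induced partial metric, with coranks $r',s'$. By (2.1), it suffices to show that $r'+s'\ge2$. The holonomy algebra preserves $D'$ and acts on it by $\gamma'$-skew maps.

Suppose that $s'=1$. The line $\operatorname{Ann}D'$ is preserved by the nilpotent maps $\mathsf B_i,\mathsf C_i$, hence killed by them. So $D'=\operatorname{Ker}\psi$. Skewness of $\mathsf C_i$ on the pairs $(e_i,e_i)$ and $(e_i,\xi)$ gives $\gamma'(\xi,e_i)=\gamma'(\xi,\xi)=0$. Thus $r'\ge1$.

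Suppose that $s'=0$. For $U\in\operatorname{Ker}\psi$, the map $U\otimes\psi$ lies in the ideal. Its skewness on $(N,N)$ and on $(N,V)$, with $V\in\operatorname{Ker}\psi$, gives $\gamma'(U,\cdot)=0$. Thus $r'\ge d+1\ge2$. ∎

**Example 4.4.** On the flat ambient Leibnizian structure, take as the only nonzero coefficients $\Gamma^i_{tt}=x^i$ and $\Gamma^u_{ti}=\Gamma^u_{it}=t\,x^i$. This ambient Galilean connection is torsionfree and $\xi$-invariant, and $F=d(-\frac12|x|^2dt)$. Along the $t$-axis the coefficients vanish and $R(\partial_i,\partial_t)=\mathsf B_i+t\,\mathsf C_i$. By the Ambrose–Singer theorem, the holonomy algebra at the origin contains all the $\mathsf B_i$ and $\mathsf C_i$. Two times are therefore needed even among invariant Newtonian connections.

### 4.2 Galilei–Carroll pairs

The projection and the embedding of [1] prescribe one connection at a time. We now prescribe both.

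Let $(\bar M,\bar\psi,\bar\gamma,\bar\nabla)$ be a Galilean manifold. Let $L\subset\bar M$ be an absolute space, by which we mean a closed embedded integral hypersurface of $\operatorname{Ker}\bar\psi$. Give $M=\bar M\times\mathbb R$ the pulled-back ambient Leibnizian structure, with $\xi=\partial_u$ and projection $\pi:M\to\bar M$. Let $\tilde\nabla$ be any Carrollian connection on $\tilde M=L\times\mathbb R$, for $\xi$ and $\tilde\gamma=\pi^*\bar\gamma$.

We say that $\bar\nabla$ and $\tilde\nabla$ *match* if $\pi|_{\tilde M}$ is affine, that is, if they induce the same connection on $L$.

**Proposition 4.5.** *There is an ambient Galilean connection on $M$ that projects onto $\bar\nabla$ and restricts to $\tilde\nabla$ if and only if the two match. Torsionfree connections always match. For them the ambient connection can be chosen torsionfree, with $F$ the pullback of the force field of $\bar\nabla$.*

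*Proof.* Matching is necessary because affine maps compose. Conversely, let $\nabla^0$ be the product connection on $M$, and let $\Delta=\tilde\nabla-\nabla^0|_{\tilde M}$. Matching means that $\Delta=\tilde\kappa\otimes\xi$ for a bilinear form $\tilde\kappa$, and $\tilde\nabla\xi=0$ gives $\tilde\kappa(\cdot,\xi)=0$. Extend $\tilde\kappa$ to a section $\kappa$ of $T^*M\otimes\operatorname{Ann}\xi$. Then $\nabla=\nabla^0+\kappa\otimes\xi$ has the required properties.

If both connections are torsionfree, $\tilde\gamma(\Delta(X,Y),Z)$ is symmetric in $X,Y$ and antisymmetric in $Y,Z$. It therefore vanishes, which is the matching condition. The form $\tilde\kappa$ is then symmetric, and we extend it symmetrically. The term $\kappa\otimes\xi$ does not contribute to $F$. ∎

**Corollary 4.6.** *For every matching pair, one metric manifold of signature $(d+2,2)$ is a lift of both $\bar M$ and $\tilde M$, through $H\to M\to\bar M$ and $\rho^{-1}(\tilde M)\to\tilde M$. If $\bar\nabla$ is Newtonian and $\tilde\nabla$ is torsionfree, the lift can be chosen Levi-Civita locally, and globally if the force field is exact.*

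*Proof.* Apply Theorem 4.2 to the connection of Proposition 4.5. The first map is affine. Its kernel is spanned by $(0,\psi)$ and the radical of $TH$, so the orthogonal of its kernel in $TH$ is still $W$. The submanifold $\rho^{-1}(\tilde M)$ has tangent bundle $W$, so it is autoparallel. In both cases the induced metric comes from $G|_W=\rho^*\gamma$. ∎

In Lorentzian signature, the picture of a Carrollian hypersurface lying above an absolute space survives only under a restriction. For waves with parallel rays this restriction appears in [9]. Neither torsion nor extra dimensions remove it.

**Proposition 4.7.** *Let $\rho:H\to\bar M$ come from a Lorentzian lift of $\bar M$, of any dimension and torsion. Suppose that $\tilde M$ is embedded in $H$ as an autoparallel submanifold, with induced metric $\tilde\gamma$, induced connection $\tilde\nabla$, and $\rho|_{\tilde M}=\pi$. Then $\tilde R(\xi,\cdot)=0$.*

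*Proof.* By the proof of Proposition 2.3, $P_0$ is a null line which is not orthogonal to all of $TH$. On $P_0^\perp\supset P+W$, the metric is positive semi-definite with radical $P_0$.

A vector $Y\in T\tilde M$ projects into $\operatorname{Ker}\bar\psi$, so $Y=Y_W+Y_P$ with $Y_W\in W$ and $Y_P\in P$. Since $G(Y,Y)=\bar\gamma(\pi_*Y,\pi_*Y)=G(Y_W,Y_W)$, the vector $Y_P$ is null and lies in $P_0\subset W$. Hence $T\tilde M\subset W$, and $\xi$ spans $P_0$.

For $X\in T\tilde M$, the skew endomorphism $\Omega=\hat R(\xi,X)$ maps $TH$ into $P$, because $\rho_*\xi=0$. For $Y\in T\tilde M$, the vector $\Omega Y$ therefore lies in $P\cap T\tilde M=P_0$. Moreover, $G(\Omega Y,\hat X)=-G(Y,\Omega\hat X)=0$ for all $\hat X\in TH$. So $\Omega Y=0$. ∎

For a torsionfree Carrollian connection, $(\mathcal L_\xi\tilde\nabla)_XY=\tilde R(\xi,X)Y$. Proposition 4.7 thus excludes every non-invariant one, including the (anti) de Sitter–Carroll connections discussed in [9]. Corollary 4.6 has no such restriction.

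**Example 4.8.** Take the Newton–Hooke connection $\bar\Gamma^i_{tt}=x^i$ and, above $L=\{t=0\}$, the Carrollian connection $\tilde\Gamma^u_{ij}=u\,\delta_{ij}$. Each has a Lorentzian Levi-Civita lift by Theorem 3.6. Since $\tilde R(\xi,\partial_i)\partial_j=\delta_{ij}\xi$, no Lorentzian manifold carries them together in the sense of Proposition 4.7. Both arise from the Levi-Civita connection of
$$G=(1-2uw)\,\delta_{ij}\,dx^i\vee dx^j-|x|^2\,dt\vee dt+2\,dt\vee dv+2\,du\vee dw,\qquad 2uw<1 .$$

## 5 Conclusion

The ambient geometry of [1] has a metric origin at each of its three levels.

- **Algebraic:** its structure group is the stabiliser of two orthogonal null vectors in $O(d+2,2)$.
- **Metric:** a partial metric with coranks $(r,s)$ needs exactly $r+s$ extra dimensions. For ambient Leibnizian structures this gives signature $(d+2,2)$.
- **Parallelism:** every compatible connection lifts in the minimal signature. Condition (3.4) singles out the torsionfree connections with a local Levi-Civita lift, and a larger signature adds no others.

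For $r>0$, our minimal Levi-Civita lifts are defined only near $H$. We do not know the smallest signature of a Ricci-flat lift, nor that of a global Levi-Civita lift when no global Lagrangian metric exists. Appendix A gives an upper bound for the first and, in the ambient Galilean case, for the second.

## A Ricci-flat lifts and global lifts

### A.1 Ricci-flat lifts

The next result requires neither analyticity nor any field equation on $M$.

**Proposition A.1.** *A Newtonian connection with a Lagrangian metric on an $n$-manifold has a Ricci-flat Levi-Civita lift of signature $(n+1,n+1)$.*

*Proof.* On $M'=M\times\mathbb R$, with extra coordinate $y$, add to the product connection the coefficients $\Gamma^y_{\mu\nu}=-y\operatorname{Ric}_{(\mu\nu)}$. The result is torsionfree, $\partial_y$ is parallel, and $M'\to M$ is affine. If $X'$ projects onto $X$, then $J'_{X'}$ covers $J_X$ and $J'_{X'}\partial_y=-\operatorname{Ric}(X,X)\,\partial_y$. Hence $\operatorname{tr}J'_{X'}=0$.

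The connection is Newtonian for the pullback of $\gamma$ to $D'=D\oplus\mathbb R\partial_y$, and the pullback of $g$ is Lagrangian. By the proof of Theorem 3.6, $T^*M'$ is a Levi-Civita lift of $M'$ with $H=\operatorname{Ann}D'$. The vector $(\partial_y,0)$ lies in the radical of $TH$, so the composite $H\to M'\to M$ induces $(D,\gamma)$.

It remains to compute the Ricci tensor. The projection $T^*M'\to M'$ is affine, so a tidal operator $\hat J$ of $T^*M'$ preserves the vertical subspace and induces $J'$ on the quotient. The vertical subspace is its own orthogonal, hence dual to the quotient. As $\hat J$ is symmetric, it acts there by the transpose of $J'$. Thus $\operatorname{tr}\hat J=2\operatorname{tr}J'=0$. ∎

### A.2 Force fields that are not exact

When $F$ has integral periods, the coordinate $v$ may be replaced by the fibre of a circle bundle, as usual. With more times, no quantisation condition is needed.

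**Proposition A.2.** *Let $M$ be a torsionfree ambient Galilean manifold with $dF=0$. If the periods of $F$ form a finitely generated group of rank $k\ge1$, then $M$ has a global Levi-Civita lift of signature $(d+1+k,\,1+k)$.*

*Proof.* Let $c_1,\dots,c_k$ be a basis of the period group. By the universal coefficient theorem, $[F]=\sum_jc_j\,\eta^j$ with integral classes $\eta^j$. Let $H\to M$ be the principal $(\mathbb R/\mathbb Z)^k$-bundle with these classes, and let $\omega^j$ be connection forms whose curvatures represent them. For a suitable 1-form $a$ on $M$, the form $\vartheta=\sum_jc_j\omega^j+a$ satisfies $d\vartheta=F$. The tensor
$$q=\gamma^N+2\,\psi\vee\vartheta$$
is a partial metric of type $(d+1,1;k,0)$ on $H$.

Locally there are fibre coordinates $(v,z^1,\dots,z^{k-1})$ in which $\vartheta=dv+a'$, where $a'$ is a local potential of $F$. So $q$ is the pullback of the metric induced by (4.1) on $\{w=0\}$. Take the product of the connection of that hypersurface with the flat connection in the $z$ directions. It is torsionfree, preserves $q$, and makes the projection to $M$ affine. These three properties survive convex combinations, so a partition of unity gives a global connection on $H$ with all three.

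For this connection $q$ is itself a Lagrangian metric, so the connection is Newtonian by Proposition 3.5. Theorem 3.6, with $s=0$, embeds $(H,q)$ isometrically and with this connection as an autoparallel submanifold of a Levi-Civita manifold of the stated signature. The $q$-orthogonal of the fibres of $H\to M$ is $\operatorname{Ker}\psi$, on which $q$ reduces to $\gamma$. Hence this is a lift of $M$. ∎

In particular, if $H_2(M,\mathbb Z)$ is finitely generated, an ambient Galilean manifold has a global Levi-Civita lift if and only if it is torsionfree and $dF=0$.
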